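\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, total={5.6in, 8.6in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\mcc{\mathcal C}
\def\mcg{\mathcal G}
\def\mcp{\mathcal P}
\def\Id{\operatorname{Id}}
\def\Int{\operatorname{Int}}
\def\Constr{\mathit{Constr}}

\title{On constriction curves in the model of overdamped Josephson junction, Jacobi matrices and zeros of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
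An overdamped Josephson junction driven by a harmonic current obeys the equation $\frac{d\theta}{d\tau}=a\cos\theta+\ell+s\cos\tau$ on the two-torus. The phase-lock areas of this family are pinched at points called \emph{constrictions}. Those with a given $\ell\in\zz$ form a subset $\Constr_\ell$ of the quadrant $a,s>0$. A.~Glutsyuk proved that its limit points on the boundary of the quadrant are the points $(0,s_{\ell,k})$, where $s_{\ell,k}$ runs through the positive zeros of the Bessel function $J_\ell$, and that exactly one constriction curve lands at each of them, regularly. His proof depends on isomonodromic deformations and on asymptotics of the phase-lock areas. We give a short proof that needs neither. We show that $(a,s)\in\Constr_\ell$ exactly when $1/s$ is an eigenvalue of an explicit compact self-adjoint Jacobi matrix depending on $a$. This also shows that every constriction curve is the graph of an analytic function on the whole $a$-semiaxis, as conjectured by Yu.~Bibilo and Glutsyuk. We then give a direct proof of Glutsyuk's companion theorem on the Poincar\'e map of the dynamical isomonodromic foliation.
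\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Model of Josephson junction. Known results and brief description of the paper}

A Josephson junction consists of two superconductors with a thin barrier between them, through which a supercurrent can tunnel \cite{jos}. In the overdamped regime the phase difference $\phi$ across the barrier satisfies
$$\frac{d\phi}{dt}=-\sin\phi+B+A\cos\omega t,\qquad \omega>0.$$
In terms of $\tau=\omega t$, $\theta=\phi+\frac\pi2$ and the parameters $\ell=\frac B\omega$, $a=\frac1\omega$, $s=\frac A\omega$, this reads
\begin{equation}\label{tor}
\frac{d\theta}{d\tau}=a\cos\theta+\ell+s\cos\tau,\qquad(\theta,\tau)\in\mathbb T^2=\rr^2/2\pi\zz^2 .
\end{equation}
The model has $a>0$, but we shall consider (\ref{tor}) for all real $a$. Let $h=h_{\ell,a,s}$ be the \emph{period map} $\theta(0)\mapsto\theta(2\pi)$, a diffeomorphism of the circle. Let $\rho=\lim_{\tau\to+\infty}\theta(\tau)/\tau$ be the \emph{rotation number}. A level set $L_r=\{\rho=r\}$ in the half-space $\{a>0\}\subset\rr^3_{\ell,a,s}$ is called a \emph{three-dimensional phase-lock area} if it has interior points. The following facts are known.

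\smallskip
1) Phase-lock areas occur for $r\in\zz$ only (V.~M.~Buchstaber, O.~V.~Karpov, S.~I.~Tertychnyi \cite{bkt}).

2) A section of $L_r$ by a plane $a=\mathrm{const}$ is an infinite chain of domains, in which neighbors touch at one point (A.~V.~Klimenko, O.~L.~Romaskevich \cite{kr}). The touching points with $s\neq0$ are the \emph{constrictions}.

3) A point with $a>0$, $s\ne0$ is a constriction exactly when $h=\Id$ \cite[proposition 2.2]{gkfs}.

4) At a constriction one has $\ell\in\zz$ \cite{gkfs} and $\rho=\ell$ (Yu.~Bibilo, A.~Glutsyuk \cite{bg}).

5) For $\ell\in\zz$ the set
$$\Constr_\ell=\{(a,s)\in\rr_+^2 \mid h_{\ell,a,s}=\Id\}$$
is an analytic one-dimensional submanifold of the open quadrant, and $a$ is unbounded on each of its components \cite{bg}. These components are the \emph{constriction curves}.
\smallskip

As in \cite{bg,g23}, we take 3) as the working definition of a constriction. The other facts in the list will not be used.

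The main theorem of Glutsyuk's paper \cite{g23}, Theorem \ref{main} below, describes how $\Constr_\ell$ approaches the boundary of the quadrant. Its proof in \cite{g23} starts from 4), 5) and the absence of limit points on the $a$-axis. These were obtained in \cite{bg} by means of Stokes matrices, isomonodromic deformations, a Riemann--Hilbert argument and slow-fast methods. The asymptotic estimates of \cite{kr} then show that some zeros of $J_\ell$ are reached by constriction curves. The remaining zeros are reached by iterating the Poincar\'e map of a foliation governed by the Painlev\'e 3 equation.

Here we deduce Theorem \ref{main} from a spectral description of all the constrictions, Theorem \ref{spec}. Its proof uses Fourier series, Liouville's theorem and textbook properties of compact self-adjoint operators. The Poincar\'e map plays no part in it. Glutsyuk's theorem on that map, Theorem \ref{poinc}, is proved afterwards. The separate result of \cite{g23} on meromorphic continuation of the leaves of the foliation is not considered here.

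\subsection{The constriction manifold and a Jacobi matrix}

For $\ell\in\zz$ let $s_{\ell,1}<s_{\ell,2}<\dots$ be the positive zeros of $J_\ell$, and put $\beta_{\ell,k}=(0,s_{\ell,k})\in\rr^2_{a,s}$.

\begin{theorem}[{\cite[theorem 1.17]{g23}}]\label{main}
Let $\ell\in\zz$.

1) The closure of $\Constr_\ell$ in $\rr^2$ is obtained by adding to it exactly the points $\beta_{\ell,k}$, $k\in\nn$.

2) Each $\beta_{\ell,k}$ is the landing point of exactly one component $\mcc_{\ell,k}$ of $\Constr_\ell$. The closure of this component contains no $\beta_{\ell,j}$ with $j\neq k$.

3) The closure of $\Constr_\ell$ and its mirror image in the $s$-axis together form a regular analytic submanifold $\widehat{\Constr}_\ell\subset\rr^2$, which meets the $s$-axis orthogonally at the points $\beta_{\ell,k}$.

4) Each $\mcc_{\ell,k}$ projects onto the whole semiaxis $a>0$.
\end{theorem}

\begin{remark}
In \cite{g23} the submanifold in 3) is also called connected. In view of 2), that word can only apply to each doubled curve separately, and in this sense it is proved below.
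\end{remark}

For $\ell,a\in\rr$ and $n\geq1$ set
\begin{equation}\label{dn}
d_n=n+|\ell|+\frac{a^2}{4n},\qquad t_n=\frac1{2\sqrt{d_n}\sqrt{d_{n+1}}},\qquad
T_\ell(a)=\begin{pmatrix}0&t_1&&\\ t_1&0&t_2&\\ &t_2&0&\ddots\\ &&\ddots&\ddots\end{pmatrix}.
\end{equation}
The matrix $T_\ell(a)$ acts on the Hilbert space of square-summable sequences $(x_n)_{n\geq1}$.

\begin{theorem}\label{spec}
1) The positive eigenvalues of $T_\ell(a)$ form an infinite sequence. Their reciprocals
$$0<\sigma_{\ell,1}(a)<\sigma_{\ell,2}(a)<\dots$$
tend to infinity, and each $\sigma_{\ell,k}$ is an even analytic function of $a\in\rr$.

2) For $\ell\in\zz$ one has $\sigma_{\ell,k}(0)=s_{\ell,k}$.

3) Let $\ell\in\rr$, $a\neq0$, $s>0$. Then $h_{\ell,a,s}=\Id$ if and only if $\ell\in\zz$ and $s=\sigma_{\ell,k}(a)$ for some $k$.
\end{theorem}

Thus $\mcc_{\ell,k}$ will turn out to be the half $a>0$ of the graph
$$\Gamma_{\ell,k}=\{(a,\sigma_{\ell,k}(a))\mid a\in\rr\}.$$

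\begin{corollary}\label{cor}
1) Every constriction curve is one of the $\mcc_{\ell,k}$, and its projection to the semiaxis $a>0$ is an analytic diffeomorphism.

2) At every point of $\Constr_\ell$ one has $\rho=\ell$.

3) For each $r\in\zz$ the set $\Int(L_r)$ has infinitely many connected components.
\end{corollary}

Statement 1) confirms \cite[conjecture 6.8]{bg} and \cite[conjectures 1.6, 1.7]{g23}. In particular, the hypothetical ``queer'' constriction curves of \cite{g23} do not exist. We know of no earlier proof of these conjectures. Statements 2) and 3) are \cite[theorem 1.4]{bg} and \cite[theorem 1.5]{g23}, respectively.

\subsection{The Poincar\'e map of the isomonodromic foliation}

In \cite[subsection 6.2]{bg} equation (\ref{tor}) is included, as the case $\chi=0$, in the family
\begin{equation}\label{ext}
\frac{d\theta}{d\tau}=\nu+a\cos\theta+s\cos\tau+\psi\cos(\theta-\tau),\qquad \nu=\ell+2\chi a,\quad\psi=2s\chi,
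\end{equation}
with real parameters $(\ell,\chi,a,s)$, $s>0$. The leaves of the \emph{dynamical isomonodromic foliation} $\mcg$ are the graphs of solutions of the system
\begin{equation}\label{iso}
\ell'=0,\qquad\chi'=\frac{a-2\chi(\ell+2\chi a)}{2s},\qquad a'=-2s\chi+\frac as(\ell+2\chi a),
\end{equation}
where the prime means $d/ds$.

\begin{definition}
Take the solution of (\ref{iso}) with $\chi(s_0)=0$, $a(s_0)=a_0\neq0$. Suppose that it exists up to a next zero $s_1>s_0$ of $\chi$. Then the \emph{Poincar\'e map} of $\mcg$ is defined at $(\ell,a_0,s_0)$ by $\mcp(\ell,a_0,s_0)=(\ell,a(s_1),s_1)$.
\end{definition}

\begin{theorem}[{\cite[theorem 1.23]{g23}}]\label{poinc}
1) The set $\{a=0\}$ has a neighborhood in $\rr^2_{\ell,a}\times(\rr_+)_s$ such that $\mcp$ is defined at all its points with $a\ne0$ and extends analytically to the whole neighborhood.

2) For $\ell\in\rr$ and $s_0>0$ one has $\mcp(\ell,0,s_0)=(\ell,0,s^*)$, where $s_0<s^*$ are consecutive zeros of a non-trivial solution of the Bessel equation of order $\ell$. In particular, $\mcp$ takes $\beta_{\ell,k}$ to $\beta_{\ell,k+1}$.

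3) For $\ell\in\zz$ the map $\mcp$ takes the germ $(\Gamma_{\ell,k},\beta_{\ell,k})$ diffeomorphically onto the germ $(\Gamma_{\ell,k+1},\beta_{\ell,k+1})$. Hence, with $a$ and $-a$ identified, it takes $(\mcc_{\ell,k},\beta_{\ell,k})$ onto $(\mcc_{\ell,k+1},\beta_{\ell,k+1})$.
\end{theorem}

\begin{remark}
Equations (\ref{tor}) with parameters $a$ and $-a$ differ only by the shift $\theta\mapsto\theta+\pi$. Their identification is implicit in \cite{g23}, where the proof also deals with the doubled curves. It is needed because $\mcp$ reverses the sign of $a$, see (\ref{pform}).
\end{remark}

\subsection{Plan of the proof and its sources}

Subsection 2.1 contains two simple facts on a three-term recurrence. In Subsection 2.2 we show that this recurrence detects the constrictions. In Subsection 2.3 we read it as the eigenvalue equation for $T_\ell(a)$ and prove Theorems \ref{spec} and \ref{main}. Theorem \ref{poinc} and Corollary \ref{cor} are proved in Subsections 2.4 and 2.5.

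Several ingredients are known. The linear system (\ref{lin}) is standard, see \cite{bkt,bg}. The closest earlier work is that of Buchstaber and Tertychnyi \cite{bt}, completed by Buchstaber and Glutsyuk \cite{bug}. They characterized the constrictions by the existence of an entire solution of a double confluent Heun equation, and obtained from this an equation involving an infinite matrix product. Proposition \ref{crit} is a variant of their criterion, proved here from scratch, and the symmetry (\ref{sym}) is the matrix form of their involution of the solution space.

The difference lies in the function that is expanded. In the notation of Subsection 2.2, their entire solution is $e^{sz/2}v(z)$. The recurrence for its Taylor coefficients has off-diagonal terms of opposite signs and contains $s$ on the diagonal too. For the coefficients of $u(z)$ one gets instead a self-adjoint problem with spectral parameter $s$. The whole proof rests on this observation.

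Analytic treatment of the model goes back at least to M.~J.~Renne and D.~Polder \cite{rp}. We were unable to consult that paper, and we claim no priority for the recurrence itself. The necessity part of Proposition \ref{crit} follows E.~L.~Ince's method for coexistence of periodic solutions \cite{ince}, \cite[chapter 7]{mw}. The relation between $T_\ell(0)$ and the zeros of $J_\ell$ is classical \cite{gz,ik}. In Subsection 2.4 we follow the idea of \cite{g23}, with a rescaling in place of the blow-up, and we verify by an explicit formula the conjugacy along leaves found in \cite{bg}. For recent work on constrictions in other directions see \cite{g26} (the limit $\omega\to0$) and \cite{t26} (computation by isomonodromic deformation).

\section{Proof of main results}

The substitution $\theta(\tau)\mapsto\pi-\theta(\tau+\pi)$ changes $\ell$ to $-\ell$ in (\ref{tor}). It preserves the property $h=\Id$, which says that all solutions are $2\pi$-periodic modulo $2\pi$. Moreover $T_{-\ell}=T_\ell$, and $J_{-\ell}=(-1)^\ell J_\ell$ for $\ell\in\zz$. So in Subsections 2.1--2.3 we assume that $\ell\geq0$.

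\subsection{A three-term recurrence}

For $s>0$ and $d_n$ as in (\ref{dn}), consider the following recurrence for a sequence $(c_n)_{n\geq0}$:
\begin{equation}\label{rec}
d_nc_n=\frac s2\,(c_{n-1}+c_{n+1}),\qquad n\geq1.
\end{equation}
We call $s$ \emph{admissible} for $(\ell,a)$ if (\ref{rec}) has a non-zero bounded solution with $c_0=0$.

\begin{lemma}\label{lrec}
1) Every bounded solution of (\ref{rec}) satisfies $c_n=O(s^n/n!)$.

2) If two solutions of a recurrence of the form $c_{n-1}+c_{n+1}=q_nc_n$ tend to zero as $n\to+\infty$, then they are linearly dependent.
\end{lemma}

\begin{proof}
1) Put $m_n=\sup_{j\geq n}|c_j|$. Since $d_j\geq j$, equation (\ref{rec}) gives $m_n\leq\frac sn\,m_{n-1}$.

2) For two solutions $c$, $\tilde c$ the determinant $c_n\tilde c_{n+1}-c_{n+1}\tilde c_n$ does not depend on $n$. It tends to zero, so it vanishes. It remains to note that two consecutive terms determine a solution.
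\end{proof}

\subsection{Constrictions and Fourier series}

\begin{proposition}\label{crit}
Let $\ell\geq0$, $a\neq0$, $s>0$. Then $h_{\ell,a,s}=\Id$ if and only if $\ell\in\zz$ and $s$ is admissible for $(\ell,a)$.
\end{proposition}

\begin{proof}
Consider the linear system
\begin{equation}\label{lin}
\frac{dU}{d\tau}=-i(\ell+s\cos\tau)\,U-\frac{ia}2\,V,\qquad\frac{dV}{d\tau}=\frac{ia}2\,U .
\end{equation}
Let $M$ be its monodromy matrix over $[0,2\pi]$. Integrating the trace gives $\det M=e^{-2\pi i\ell}$. The ratio $\Phi=V/U$ satisfies
$$\frac{d\Phi}{d\tau}=i(\ell+s\cos\tau)\Phi+\frac{ia}2(1+\Phi^2),$$
which for $\Phi=e^{i\theta}$ is (\ref{tor}). So $h$ is the restriction to the unit circle of the M\"obius map defined by $M$. Hence $h=\Id$ if and only if $M$ is scalar.

Let $\gamma\in\rr$. A series $(U,V)=\sum_{n\in\gamma+\zz}(U_n,V_n)e^{in\tau}$ with rapidly decreasing coefficients solves (\ref{lin}) if and only if for all $n\in\gamma+\zz$
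\begin{equation}\label{four}
(n+\ell)U_n+\frac s2(U_{n-1}+U_{n+1})+\frac a2V_n=0,\qquad nV_n=\frac a2U_n .
\end{equation}
Since $a\neq0$, the first equation shows that $U$ determines $V$. Eliminating $V_n$ we get
\begin{equation}\label{three}
\Big(n+\ell+\frac{a^2}{4n}\Big)U_n+\frac s2(U_{n-1}+U_{n+1})=0\qquad\text{for }n\neq0 .
\end{equation}

\emph{Necessity.} Let $M$ be scalar. As $|\det M|=1$, we have $M=e^{2\pi i\gamma}\Id$ with real $\gamma$. Every solution of (\ref{lin}) is then $e^{i\gamma\tau}$ times a smooth periodic vector function, so it is a series as above. The corresponding sequences $(U_n)$ form a two-dimensional space.

If $\gamma\notin\zz$, then (\ref{three}) holds for all $n\in\gamma+\zz$, and this space has dimension at most one by Lemma \ref{lrec}, 2). Therefore $\gamma\in\zz$ and $M=\Id$. The formula for $\det M$ gives $\ell\in\zz$.

The second equation in (\ref{four}) with $n=0$ now gives $U_0=0$. So by (\ref{three}) the pair $(U_{-1},U_1)$ determines the whole sequence. The space being two-dimensional, some solution has $U_1\neq0$. Then $c_n=(-1)^nU_n$, $n\geq0$, is a non-zero bounded solution of (\ref{rec}) with $c_0=0$.

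\emph{Sufficiency.} Let $\ell\in\zz$, and let $(c_n)$ be a non-zero bounded solution of (\ref{rec}) with $c_0=0$. Put
$$U_n=(-1)^nc_n,\quad V_n=\frac a{2n}U_n\quad(n\geq1),\qquad U_0=0,\quad V_0=-\frac sa\,U_1,$$
and $U_n=V_n=0$ for $n<0$. Then (\ref{four}) holds for all $n\in\zz$. By Lemma \ref{lrec}, 1), the functions $u(z)=\sum U_nz^n$ and $v(z)=\sum V_nz^n$ are entire. Thus $(U,V)=(u(e^{i\tau}),v(e^{i\tau}))$ is a non-zero $2\pi$-periodic solution of (\ref{lin}). Substitution in (\ref{lin}) shows that
\begin{equation}\label{sym}
e^{-i(\ell\tau+s\sin\tau)}\big(V(-\tau),\,U(-\tau)\big)
\end{equation}
is a solution too. It is also $2\pi$-periodic, because $\ell\in\zz$.

Suppose that these two solutions are proportional. Comparing their first components we get, for some constant $C$,
$$z^\ell e^{sz/2}u(z)=C\,e^{s/(2z)}v(1/z)$$
for $|z|=1$, and hence for all $z\neq0$. The left side is entire and vanishes at the origin, since $\ell\geq0$ and $u(0)=0$. The right side is bounded as $z\to\infty$. By Liouville's theorem $u\equiv0$, a contradiction. So (\ref{lin}) has two independent periodic solutions, and $M=\Id$.
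\end{proof}

\subsection{The spectrum. Proofs of Theorems \ref{spec} and \ref{main}}

Besides the spectral theorem, we use two standard facts on compact self-adjoint operators.

\smallskip
(i) If two such operators have infinitely many positive eigenvalues, then their $k$-th largest eigenvalues, counted with multiplicity, differ by at most the norm of the difference of the operators. This follows from the min-max principle \cite[theorem XIII.1]{rs}.

(ii) If such an operator depends analytically, in norm, on a real parameter, then a simple non-zero eigenvalue continues locally as an analytic function of the parameter, and there is no other spectrum near it. This is the Kato--Rellich theorem \cite[theorem XII.8]{rs}.

\begin{proof}[Proof of Theorem \ref{spec}]
1) In the complex strip $|\operatorname{Im}a|<1$ one has $\operatorname{Re}d_n\geq\frac34n$. So the $t_n$ are holomorphic there, and $|t_n|\leq1/n$. Hence $T=T_\ell(a)$ is the norm limit of its finite truncations, uniformly in the strip. It is therefore compact and analytic in $a$. For real $a$ it is self-adjoint.

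Since all $t_n\neq0$, an eigenvector is determined by its first coordinate. So every eigenspace, the kernel included, has dimension at most one. By the spectral theorem $T$ has infinitely many non-zero eigenvalues, and they tend to zero. The change $x_n\mapsto(-1)^nx_n$ conjugates $T$ to $-T$, so infinitely many of them are positive. The $k$-th largest one is continuous in $a$ by (i), hence analytic by (ii). It is even in $a$, as is $T$. This proves 1).

The substitution $x_n=\sqrt{d_n}\,c_n$, $n\geq1$, turns (\ref{rec}) with $c_0=0$ into the equation $Tx=x/s$. If $x$ is square-summable, then $c$ is bounded. The converse holds by Lemma \ref{lrec}, 1). Therefore
\begin{equation}\label{adm}
s\text{ is admissible for }(\ell,a)\iff s=\sigma_{\ell,k}(a)\text{ for some }k .
\end{equation}

2) Let $a=0$ and $\ell\in\zz$. The numbers $J_m(s)$, $m\in\zz$, are the Fourier coefficients of $e^{is\sin\tau}$. They are bounded, not all zero, and satisfy $mJ_m=\frac s2(J_{m-1}+J_{m+1})$. In particular, no two consecutive ones vanish. So $c_n=J_{n+\ell}(s)$ is a non-zero bounded solution of (\ref{rec}). By Lemma \ref{lrec} every bounded solution is a multiple of it. Thus $s$ is admissible if and only if $J_\ell(s)=0$, and (\ref{adm}) gives 2).

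3) This is Proposition \ref{crit} combined with (\ref{adm}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{spec}, 1), the graphs $\Gamma_{\ell,k}$ are disjoint analytic curves, closed in $\rr^2$ and contained in $\{s>0\}$. They form a locally finite family. Indeed, given $a_0$ and $S$, choose $k$ with $\sigma_{\ell,k}(a_0)>S$; then $\sigma_{\ell,j}\geq\sigma_{\ell,k}>S$ near $a_0$ for all $j\geq k$. So their union is a closed analytic submanifold of $\rr^2$, and they are its components.

By Theorem \ref{spec}, 3), the part of this submanifold with $a>0$ is $\Constr_\ell$. Hence the components of $\Constr_\ell$ are the curves
$$\mcc_{\ell,k}=\Gamma_{\ell,k}\cap\{a>0\},\qquad k\in\nn,$$
and each of them projects onto the semiaxis $a>0$. Passing to the closure adds to each $\mcc_{\ell,k}$ the single point $(0,\sigma_{\ell,k}(0))=\beta_{\ell,k}$, and by local finiteness it adds nothing else. This proves 1), 2) and 4). Since $\sigma_{\ell,k}$ is even, we have $\widehat{\Constr}_\ell=\bigcup_k\Gamma_{\ell,k}$ and $\sigma_{\ell,k}'(0)=0$. This proves 3).
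\end{proof}

\subsection{The Poincar\'e map. Proof of Theorem \ref{poinc}}

\begin{lemma}[{cf.\ \cite[subsection 6.2]{bg}}]\label{conj}
Let a real solution of (\ref{iso}) be defined on $[s_0,s_1]\subset\rr_+$. Then the period maps of the corresponding equations (\ref{ext}) at $s_0$ and at $s_1$ are conjugate.
\end{lemma}

\begin{proof}
In terms of $\nu$, $a$, $\psi$, system (\ref{iso}) gives
$$\nu'=\frac{a^2-\psi^2}s,\qquad a'=\frac{\nu a}s-\psi,\qquad\psi'=a+\frac{(1-\nu)\psi}s .$$
Let $F(\theta,\tau,s)$ be the right side of (\ref{ext}) along the solution, and put
$$G=\sin\tau+\frac{a\sin\theta-\psi\sin(\theta-\tau)}s .$$
The addition formula for the cosine yields
$$FG_\theta-GF_\theta=\frac{a^2-\psi^2}s+\Big(\frac{\nu a}s-\psi\Big)\cos\theta+\Big(a-\frac{\nu\psi}s\Big)\cos(\theta-\tau).$$
Adding $G_\tau=\cos\tau+\frac\psi s\cos(\theta-\tau)$, we obtain $G_\tau+FG_\theta-GF_\theta=F_s$. This means that the vector fields $\partial_\tau+F\partial_\theta$ and $\partial_s+G\partial_\theta$ on $\mathbb T^2\times[s_0,s_1]$ commute. The flow of the second field carries the torus $\{s=s_0\}$ onto the torus $\{s=s_1\}$, preserving $\tau$ and the first field. Its restriction to the circle $\{\tau=0\}$ is the required conjugacy.
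\end{proof}

\begin{proof}[Proof of Theorem \ref{poinc}]
Write the solution of (\ref{iso}) with $\chi(s_0)=0$, $a(s_0)=a_0$ as $(\chi,a)=a_0(y_1,y_2)$. Then $y(s_0)=(0,1)$ and
\begin{equation}\label{resc}
y_1'=\frac{y_2-2\ell y_1-4a_0^2y_1^2y_2}{2s},\qquad y_2'=-2sy_1+\frac{\ell y_2+2a_0^2y_1y_2^2}s .
\end{equation}
This Cauchy problem is analytic in $(\ell,a_0,s_0)$, the value $a_0=0$ included. For $a_0=0$ it is linear, and elimination of $y_2=2sy_1'+2\ell y_1$ gives the Bessel equation
$$s^2y_1''+sy_1'+(s^2-\ell^2)y_1=0 .$$
The positive zeros of a non-trivial real solution of this equation are simple and, by Sturm's comparison theorem, unbounded. So $y_1$ has a next zero $s^*>s_0$, and $y_1'(s_0)>0>y_1'(s^*)$.

For data close to such a point $(\ell,0,s_0)$, the solution of (\ref{resc}) exists on a fixed segment slightly larger than $[s_0,s^*]$ and is $C^1$-close there to the unperturbed one. So $y_1$ has exactly two zeros on this segment: the initial point, and a simple zero $s_1$ near $s^*$. By the implicit function theorem, $s_1$ is analytic in the data. The formula
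\begin{equation}\label{pform}
\mcp(\ell,a_0,s_0)=(\ell,\ a_0y_2(s_1),\ s_1),\qquad\text{where }\ y_2(s_1)=2s_1y_1'(s_1)<0,
\end{equation}
gives the Poincar\'e map for $a_0\neq0$ and extends it analytically to $a_0=0$. These local extensions agree, because $s_1$ is always the first zero of $y_1$ after $s_0$. This proves 1) and 2).

Now let $\ell\in\zz$ and $s_0=\sigma_{\ell,k}(a_0)$, with $a_0\neq0$ small. Write $\mcp(\ell,a_0,s_0)=(\ell,a_1,s_1)$. By Theorem \ref{spec} and Lemma \ref{conj}, we have $h_{\ell,a_1,s_1}=\Id$. Since $a_1\neq0$, the point $(a_1,s_1)$ lies on some $\Gamma_{\ell,j}$. It is close to $\beta_{\ell,k+1}$, so $j=k+1$ by local finiteness. Finally, $a$ is a coordinate on both graphs, and by (\ref{pform}) the analytic map $a_0\mapsto a_1$ has a negative derivative at $0$. This proves 3).
\end{proof}

\subsection{Components of phase-lock areas. Proof of Corollary \ref{cor}}

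\begin{proof}[Proof of Corollary \ref{cor}]
Statement 1) was obtained in the proof of Theorem \ref{main}.

Let $H:\rr\to\rr$ be the lift of $h$ given by $\theta(0)\mapsto\theta(2\pi)$ for real-valued solutions of (\ref{tor}). On $\mcc_{\ell,k}$ one has $H(\theta)\equiv\theta+2\pi\rho$ with $\rho\in\zz$. By continuity this integer is constant along the curve, up to its landing point. At that point $a=0$, so $H(\theta)=\theta+2\pi\ell$. This proves 2).

For $r\in\zz$ one has $\rho=r$ exactly when the periodic function $H(\theta)-\theta-2\pi r$ has a zero. Its maximum and minimum are continuous in the parameters, and both increase strictly from $-\infty$ to $+\infty$ with $\ell$. They vanish at $\ell=g_-(a,s)$ and $\ell=g_+(a,s)$ respectively, where $g_-\leq g_+$ are continuous functions. Thus
$$L_r=\{g_-\leq\ell\leq g_+\},\qquad\Int(L_r)=\{g_-<\ell<g_+\}.$$
The components of $\Int(L_r)$ therefore correspond bijectively to those of the set $\{g_-<g_+\}$ in the half-plane $a>0$. The equality $g_-=g_+$ means that $H(\theta)\equiv\theta+2\pi r$ for some $\ell$. For $s>0$, by Theorem \ref{spec} and statement 2), this happens exactly on the curves $\mcc_{r,k}$. Hence each of the strips
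$$\{a>0,\ \sigma_{r,k}(a)<s<\sigma_{r,k+1}(a)\},\qquad k\in\nn,$$
is a component of $\{g_-<g_+\}$. This proves 3).
\end{proof}

\end{document}
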